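\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\title{Percolation at All Times on General Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical percolation; capacity; trees; relative entropy;
Gaussian processes}
\subjclass{Primary 60K35; Secondary 31C15, 60G15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dimh}{\dim_{\rm H}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\PP}{\mathscr{P}}

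\begin{document}

\begin{abstract}
For dynamical percolation on a tree, Khoshnevisan (2008) characterized
the sets of times during which an infinite cluster can appear. We study
the complementary problem of whether an infinite cluster is present at
all times, or at all times of a target set $D$. On every locally finite
tree, the threshold is the capacity of the boundary for the kernel
$p^{-n}\log n$. If this capacity vanishes, then the times with no
infinite cluster have Hausdorff dimension one. If the capacity for
$p^{-n}\log n\,(\log\log n)^{1+\e}$ is positive, then there are no such
times. We show that no capacity can close the remaining gap. On
spherically symmetric trees we obtain an exact criterion for every
compact $D$: the root can percolate throughout $D$ if and only if an
associated Gaussian process is bounded on $D$.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $G$ be an infinite, locally finite tree with root $\rho$. Fix
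$p\in(0,1)$, put $q:=1-p$, and declare the edges open independently with
probability $p$. Lyons (1992) proved that $\rho$ lies in an infinite open
cluster with positive probability exactly when some probability measure
$\mu$ on the space $\partial G$ of infinite rays satisfies
\begin{equation}\label{eq:Lyons}
 \iint p^{-|\xi\wedge\eta|}\,\mu(d\xi)\,\mu(d\eta)<\infty .
\end{equation}
Here $|\xi\wedge\eta|$ is the number of edges that the two rays share.

H\"aggstr\"om, Peres, and Steif (1997) set this model in motion by
resampling each edge, independently, at rate one. They showed that for
$p\ne p_c$ the existence of an infinite cluster does not depend on the
time. At $p_c$ there are two questions. If there is no infinite cluster
at a fixed time, can one appear? If there is one at a fixed time, can all
infinite clusters disappear?

On trees, the first question is settled. H\"aggstr\"om, Peres, and Steif
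found the criterion, which amounts to \eqref{eq:Lyons} with the kernel
divided by $1+|\xi\wedge\eta|$. Suppose next that $G$ is spherically
symmetric, so that the degree of a vertex depends only on its height. Let
$\mathfrak m$ be the uniform measure on $\partial G$, and define
\begin{equation}\label{eq:R}
 R(s,t):=\iint\Big(1+\frac qp\,e^{-|s-t|}\Big)^{|\xi\wedge\eta|}
 \,\mathfrak m(d\xi)\,\mathfrak m(d\eta).
\end{equation}
Peres and Steif (1998) proved that the root can percolate at \emph{some}
time of a compact set $D$ if and only if $D$ carries a probability
measure of finite $R$-energy. Khoshnevisan (2008) removed the symmetry
assumption by means of a capacity on $\partial G\times D$.

Much less is known about the second question. In his survey, Lyons (2000)
points out that no reasonable necessary and sufficient condition is known
for a tree to have an infinite cluster at \emph{all} times. The main
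progress is due to Peres, Schramm, and Steif (2009). They consider
spherically symmetric trees in which the expected number of vertices of
height $n$ that are joined to the root is of order $n(\log n)^\alpha$.
Such a tree percolates at a fixed time when $\alpha>1$, and they prove
that it percolates at all times if and only if $\alpha>2$. For trees
without symmetry, the only criterion that we know of is their theorem
that a finite sum of influences rules out exceptional times on any graph.

The aim of this paper is to treat the second question on general trees
and for general target sets. We find that the threshold is always
\eqref{eq:Lyons} with the kernel multiplied by $\log|\xi\wedge\eta|$, up
to an iterated logarithm (Theorem \ref{th:main} and Corollary
\ref{co:main}).

We do not obtain a single necessary and sufficient condition for all
trees, and we prove that there is none of the kind that answers the first
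question. Indeed, there are two trees on which every measure has
comparable energies in every gauge, although one of them percolates at
all times and the other does not (Theorem \ref{th:twins}).

On spherically symmetric trees there is an exact answer for every $D$,
and it involves the function \eqref{eq:R} once more. The root can
percolate at all times of $D$ if and only if the Gaussian process with
covariance $R$ is bounded on $D$ (Theorem \ref{th:Gauss}).

Several ingredients come from earlier work. The use of Baire's theorem,
and of doubly exponential scales, is due in this setting to Peres,
Schramm, and Steif (2009). Our examples use bundles of parallel paths, as
theirs do. Bounding a process at a random index by the entropy of that
index is a familiar device; see Russo and Zou (2016). We also use the
codimension method of Hawkes (1981) and the chaining theory of Fernique
(1975) and Talagrand (1987). Gaussian criteria for local times and cover
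times were found, by other methods, by Marcus and Rosen (1992) and by
Ding, Lee, and Peres (2012).

\section{\bf Main Results}

We identify each edge with its endpoint $v$ that is farther from $\rho$,
and write $v^-$ for the other endpoint. The height of $v$ is $|v|$, the
set of vertices of height $n$ is $G_n$, and $G^v$ is the subtree of
descendants of $v$. Let $\omega_t$ be the configuration at time $t$, and
let $\P$ be the law of the stationary process.

As in Peres, Schramm, and Steif (2009), an edge counts as open at the
instants when it changes state. Then the set $U_v$ of times at which $v$
is not joined to infinity in $G^v$ is open. The set of times at which
there is no infinite cluster is
\[
 \NN(G):=\bigcap_{v}U_v .
\]
Throughout, $D$ is a nonempty compact subset of $[0,1]$, and
\[
 \Omega_D:=\bigcap_{t\in D}\{\rho\stackrel{t}{\leftrightarrow}\infty\}
\]
is the event that the root percolates at every time of $D$. We write
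$\PP(S)$ for the set of probability measures on $S$.

A \emph{gauge} is a nondecreasing function
$\kappa:\{0,1,\ldots\}\to[1,\infty)$. For $\mu\in\PP(\partial G)$ define
\[
 I_\kappa(\mu):=\iint \frac{\kappa(|\xi\wedge\eta|)}{p^{|\xi\wedge\eta|}}
 \,\mu(d\xi)\,\mu(d\eta),\qquad
 \Capa_\kappa(G):=\Big[\inf_\mu I_\kappa(\mu)\Big]^{-1}.
\]
Let $\mu(v)$ be the mass of the rays through $v$, and put
\[
 e_n(\mu):=p^{-n}\sum_{v\in G_n}\mu(v)^2 .
\]
Since $\sum_{n\le m}\kappa(n)p^{-n}$ lies between $\kappa(m)p^{-m}$ and
$\kappa(m)p^{-m}/q$, we have
\begin{equation}\label{eq:levels}
 I_\kappa(\mu)\le\sum_{n\ge0}\kappa(n)e_n(\mu)\le I_\kappa(\mu)/q .
\end{equation}

Two gauges measure the size of $D$. Let $N_D(n)$ be the least number of
closed intervals of length $1/n$ that cover $D$. For $\nu\in\PP(D)$ and
$n\ge1$ define
\[
 b_D(n):=1+\log N_D(n),\qquad
 b_\nu(n):=1-\log\sup_t\nu([t,t+1/n]),
\]
and set $b_D(0)=b_\nu(0)=1$. Note that $b_\nu\le b_D$, and that
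\begin{equation}\label{eq:subadd}
 b_\nu(kn)\le b_\nu(n)+\log k\qquad(k,n\ge1).
\end{equation}

\begin{theorem}\label{th:main}
Let $G$ be an infinite, locally finite tree.
\begin{enumerate}
\item Suppose that $\Capa_\kappa(G)>0$ for a gauge $\kappa$ such that
\begin{equation}\label{eq:kappa}
 \sum_{n\ge1}\frac{b_D(n)-b_D(n-1)}{\kappa(n)}<\infty .
\end{equation}
Then $\P(\Omega_D)>0$, and $\NN(G)\cap D=\varnothing$ a.s.
\item Suppose that $\Capa_{b_\nu}(G)=0$ for some $\nu\in\PP(D)$. Then
$\P(\Omega_D)=0$, and $\NN(G)\cap\supp\nu$ is a.s.\ dense in $\supp\nu$.
\end{enumerate}
\end{theorem}

\begin{remark}
The gauge $\kappa=b_D(1+\log b_D)^{1+\e}$ satisfies \eqref{eq:kappa} for
every $D$ and $\e>0$. If some $\nu\in\PP(D)$ has $b_\nu\ge c\,b_D$, then
the two halves of the theorem differ only by the factor
$(1+\log b_D)^{1+\e}$. By Frostman's lemma, this is the case whenever
$\dimh D>0$. If $D$ is a single point then $b_D=b_\nu=1$, and the two
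halves together give Lyons's criterion \eqref{eq:Lyons}.
\end{remark}

\begin{corollary}\label{co:main}
Let $G$ be an infinite, locally finite tree.
\begin{enumerate}
\item If $\Capa_\kappa(G)>0$ for a gauge with
$\sum_{n\ge1}1/(n\kappa(n))<\infty$, then a.s.\ there is an infinite
cluster at every time. For example, one may take
$\kappa(n)=\log n\,(\log\log n)^{1+\e}$ for large $n$.
\item If $\Capa_\kappa(G)=0$ for $\kappa(n)=1+\log(n\vee1)$, then for
every compact $D\subseteq[0,1]$,
\[
 \dimh(\NN(G)\cap D)=\dimh D\qquad\text{a.s.}
\]
In particular, $\dimh\NN(G)=1$ a.s.
\end{enumerate}
\end{corollary}

\begin{remark}
On a spherically symmetric tree the uniform measure minimizes each $e_n$,
and $e_n(\mathfrak m)=1/w_n$, where $w_n:=p^n|G_n|$. Thus the corollary
contains the dichotomy of Peres, Schramm, and Steif for
$w_n\asymp n(\log n)^\alpha$, including the case $\alpha=2$. (They allow
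the edge probabilities to vary with the height, whereas our $p$ is
constant.)
\end{remark}

The next result shows that the gap in Corollary \ref{co:main} is real.

\begin{theorem}\label{th:twins}
For all $p,\lambda\in(0,1)$ there exist locally finite trees $G$ and $H$,
an integer $k$, and an identification of $\partial G$ with $\partial H$,
such that
\begin{equation}\label{eq:twins}
 e_n^G(\mu)\le e_n^H(\mu)\le k\,e_n^G(\mu)
 \qquad\text{for all $n$ and $\mu$},
\end{equation}
while almost surely
\[
 \NN(G)=\varnothing\qquad\text{and}\qquad\dimh\NN(H)=1-\lambda .
\]
\end{theorem}

By \eqref{eq:levels}, the capacities of $G$ and $H$ are comparable,
uniformly over all gauges. Hence no capacity, and no family of
capacities known up to constant factors, characterizes percolation at all
times. The theorem also shows that $\NN$ can have any dimension in
$(0,1)$. The trees that we construct have unbounded degrees.

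Finally, let $G$ be spherically symmetric with $\sum_n1/w_n<\infty$, so
that it percolates at a fixed time. Then $R$ is finite. It is also
positive definite, being a mixture of powers of a positive definite
function. Let $X$ be a separable centered Gaussian process with
covariance $R$.

\begin{theorem}\label{th:Gauss}
Let $G$ be spherically symmetric with $\sum_n1/w_n<\infty$. Then for every
compact $D\subseteq[0,1]$,
\[
 \P(\Omega_D)>0\quad\text{if and only if}\quad
 \sup_{t\in D}X_t<\infty\ \text{ a.s.}
\]
\end{theorem}

\section{\bf Proof of Theorem \ref{th:main}: First Half}

The idea is to look at the configuration at a time when percolation
fails. Its law has small relative entropy with respect to ordinary
percolation, and we convert this into a function of small Dirichlet
energy. First we discretize time.

\begin{lemma}\label{lem:intervals}
There exist numbers $\delta_n\ge0$ with $\sum_{n\ge1}\delta_n\le2$, and
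for each $t\in D$ closed intervals $J_n(t)\ni t$ of length $\delta_n$,
such that the sequence $(J_1(t),\ldots,J_n(t))$ takes at most
$e^{3b_D(n)}$ values as $t$ ranges over $D$.
\end{lemma}

\begin{proof}
Let $r_j$ be the least $r\ge0$ such that $2^j$ closed intervals of length
$r$ cover $D$. Halving the intervals shows that $r_{j+1}\le r_j/2$. Put
$j(n):=\lceil\log_2N_D(n)\rceil$ and $\delta_n:=r_{2j(n)}$. Since
$r_{j(n)}\le1/n$, at most $1/r_j$ values of $n$ have $j(n)=j$. Each of
them has $\delta_n\le2^{-j}r_j$. Hence $\sum\delta_n\le2$.

For each $i$, fix a cover of $D$ by at most $4^i$ closed subintervals of
$[0,1]$ of length $r_{2i}$. Let $J_n(t)$ be the leftmost interval of
cover number $j(n)$ that contains $t$. As $t$ increases, the interval
selected from the $i$th cover moves only to the right, so it changes
fewer than $4^i$ times. Thus the sequence takes at most
$4^{j(n)+1}\le e^{3b_D(n)}$ values.
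\end{proof}

Let $\mu$ have finite $\kappa$-energy, and define
\[
 \Lambda:=1+\sum_{n\ge1}\frac{b_D(n)-b_D(n-1)}{\kappa(n)},\qquad
 \e_m:=\sum_{n>m}\kappa(n)e_n(\mu).
\]

\begin{proposition}\label{pr:entropy}
Let $B$ be the event that $D\cap\bigcap_{v\in G_m}U_v\ne\varnothing$. Then
\[
 \P(B)\le\exp\Big(3\Lambda-\frac1{e^2\e_m}\Big).
\]
\end{proposition}

\begin{proof}
For $N>m$, let $B_N$ be the event that at some $t\in D$ no open path
joins $G_m$ to $G_N$. By K\"onig's lemma, $B_N$ increases to $B$. Fix $N$
with $\P(B_N)>0$, and put $\Q:=\P(\,\cdot\mid B_N)$ and
$a:=\log(1/\P(B_N))$.

On $B_N$, let $(J_1,\ldots,J_N)$ be the first sequence, in some fixed
ordering, that equals $(J_1(t),\ldots,J_N(t))$ for such a time $t$. For
$m<|v|\le N$, put $\zeta(v):=1$ if $v$ is open throughout $J_{|v|}$, and
$\zeta(v):=0$ otherwise. Then $\zeta\le\omega_t$, so $\zeta$ contains no
path from $G_m$ to $G_N$.

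If the intervals were nonrandom, then under $\P$ the variables $\zeta(v)$
would be independent with means $p_{|v|}$, where $p_n:=pe^{-q\delta_n}$.
Sum over the possible values of $(J_1,\ldots,J_n)$. This shows that the
$\Q$-law of $(\zeta(v))_{m<|v|\le n}$ has density at most
$\exp(3b_D(n)+a)$ with respect to that product measure. Its relative
entropy is therefore at most $3b_D(n)+a$.

Enumerate the edges in order of height. Let $y_v$ be the conditional
$\Q$-probability that $\zeta(v)=1$, given the values at the earlier
edges. The relative entropy of a Bernoulli$(y)$ law with respect to a
Bernoulli$(z)$ law is at least $(\sqrt y-\sqrt z)^2$. So the chain rule
for relative entropy gives
\begin{equation}\label{eq:chain}
 \sum_{m<|v|\le n}\E_\Q\Big[\big(\sqrt{y_v}-\sqrt{p_{|v|}}\big)^2\Big]
 \le3b_D(n)+a .
\end{equation}

Let $C_v$ be the event that $\zeta=1$ along the path from $G_m$ to $v$.
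Define
\[
 \pi_n:=\prod_{m<k\le n}p_k\ge e^{-2}p^n,\qquad
 \varphi(v):=\sqrt{\Q(C_v)/\pi_{|v|}} .
\]
Then $\varphi=1$ on $G_m$, and $\varphi=0$ on $G_N$. The function
$y\mapsto(\sqrt y-\sqrt z)^2$ is convex, and
$\E_\Q[y_v;C_{v^-}]=\Q(C_v)$. We restrict the expectation in
\eqref{eq:chain} to $C_{v^-}$ and apply Jensen's inequality. The term of
$v$ is then at least
\[
 \Big(\sqrt{\Q(C_v)}-\sqrt{p_{|v|}\Q(C_{v^-})}\Big)^2
 =\pi_{|v|}\big(\varphi(v)-\varphi(v^-)\big)^2 .
\]
Thus the numbers $K_n:=p^n\sum_{v\in G_n}(\varphi(v)-\varphi(v^-))^2$
satisfy
\[
 \sum_{m<k\le n}K_k\le e^2(3b_D(n)+a)\qquad(n\le N).
\]
Since $1/\kappa$ is nonincreasing and at most one, summation by parts
yields
\[
 \sum_{m<n\le N}\frac{K_n}{\kappa(n)}\le e^2(3\Lambda+a).
\]

Along every ray, $\varphi$ falls from $1$ to $0$ between the heights $m$
and $N$. Integrate with respect to $\mu$ and use the Cauchy--Schwarz
inequality to find that
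\[
 1=\Big(\sum_{m<|v|\le N}\mu(v)\big(\varphi(v^-)-\varphi(v)\big)\Big)^2
 \le\e_m\,e^2(3\Lambda+a).
\]
Solve for $a$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
We have $\Lambda<\infty$, and $\e_m\to0$ by \eqref{eq:levels}. So
$\P(B)\to0$ as $m\to\infty$, and hence $\NN(G)\cap D=\varnothing$ a.s.
Now fix $m$ with $\P(B)<1$. With positive probability, and independently
of $B$, all edges of height at most $m$ are open throughout $[0,1]$. This
event and $B^c$ together imply $\Omega_D$.
\end{proof}

\section{\bf Proof of Theorem \ref{th:main}: Second Half}

We now go in the opposite direction. From a function of small energy we
build a tilted measure that does not percolate. Then we show that the
dynamics visits its support.

A \emph{cutoff} is a finitely supported function $\varphi$ on the
vertices, with values in $[0,1]$, that is nonincreasing away from the
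root and has $\varphi(\rho)=1$. Given a cutoff, put
\[
 g(v):=1-\frac{\varphi(v)^2}{\varphi(v^-)^2}\quad\text{if }\varphi(v^-)>0,
 \qquad g(v):=0\quad\text{otherwise}.
\]
Let $\Q$ be the product measure under which $v$ is open with probability
$p(1-g(v))$. Then $\Q\{\rho\leftrightarrow v\}=p^{|v|}\varphi(v)^2$.

For a configuration $\omega$, let $\TT=\TT(\omega)$ be the set of edges
$v$ with $\rho\leftrightarrow v^-$. These are the edges that are tested
when one explores the cluster of the root. Define
\[
 L(\omega):=\prod_{v\in\TT}\Big(1+g(v)\,\frac{p-\omega(v)}q\Big),\qquad
 V_n(\omega):=\sum_{v\in\TT,\ |v|\le n}g(v)^2 .
\]
Only finitely many factors differ from one. On functions of the tested
edges and their states, $L$ is the density of $\Q$ with respect to
percolation at parameter $p$. Every ray contains an edge with $g=1$, so
$L(\omega)>0$ implies that the root does not percolate in $\omega$. Also
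$\varphi(v^-)g(v)\le2(\varphi(v^-)-\varphi(v))$, which gives
\begin{equation}\label{eq:cost}
 g(v)^2\,\Q\{v\in\TT\}\le\frac4p\,p^{|v|}
 \big(\varphi(v^-)-\varphi(v)\big)^2 .
\end{equation}

Let $b$ be a gauge and let $\delta>0$. We call $\varphi$
\emph{$(b,\delta)$-cheap} if
\[
 \E_\Q V_n\le\delta b(n)\ \text{ for all }n,\qquad
 \Q\{V_n\le\delta b(n)\text{ for all }n\}\ge1-\delta .
\]
In that case we set
\[
 F:=L\cdot\1\{V_n\le\delta b(n)\text{ for all }n\},
\]
so that $\E F(\omega_t)\ge1-\delta$. In the next lemma, primes mark the
objects attached to a second cutoff.

\begin{lemma}\label{lem:two}
There are constants $\delta_0,C>0$, depending only on $p$, with the
following property. Let $\delta\le\delta_0$, let $\varphi$ be
$(b,\delta)$-cheap, and let $\varphi'$ be $(b',\delta)$-cheap. Let
$s,t\in[0,1]$ and $u:=|s-t|$. Suppose that $B\ge1$ satisfies
\begin{equation}\label{eq:B}
 \max(b,b')\big(k\lceil1/u\rceil\big)\le B+2k\qquad\text{for all }k\ge1,
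\end{equation}
or that $u=0$ and $b,b'\le B$. Then
\[
 \E\big[F(\omega_s)F'(\omega_t)\big]\le e^{C\delta B}.
\]
\end{lemma}

\begin{proof}
Write $\TT:=\TT(\omega_s)$ and $\TT':=\TT(\omega_t)$. Reveal the pairs
$(\omega_s(v),\omega_t(v))$ in order of height. The factor of
$L(\omega_s)L'(\omega_t)$ that belongs to $v$ has conditional mean
\[
 \gamma_v:=1+\frac pq\,e^{-u}g(v)g'(v)
\]
if $v\in\TT\cap\TT'$, and conditional mean one otherwise. Therefore
\[
 d\widetilde\Q:=L(\omega_s)L'(\omega_t)
 \prod_{v\in\TT\cap\TT'}\gamma_v^{-1}\;d\P
\]
defines a probability measure.

Under $\widetilde\Q$, an edge $v\in\TT\cap\TT'$ is open at both times with
conditional probability
\[
 \frac{p(p+qe^{-u})(1-g(v))(1-g'(v))}{\gamma_v}
 \le e^{-qu/2}\,p\,(1-g(v)).
\]
Multiplying along the path to $v^-$, we obtain
\begin{equation}\label{eq:overlap}
 \widetilde\Q\{v\in\TT\cap\TT'\}\le e^{-qu(|v|-1)/2}\,\Q\{v\in\TT\}.
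\end{equation}
The same bound holds with $\Q'$ in place of $\Q$.

Define
\[
 O_n:=\sum_{v\in\TT\cap\TT',\ |v|>n}\frac{g(v)^2+g'(v)^2}2 ,
\]
and let $A$ be the event that the indicators in $F(\omega_s)$ and
$F'(\omega_t)$ both equal one. Then
\begin{equation}\label{eq:exp}
 \E\big[F(\omega_s)F'(\omega_t)\big]
 \le\E_{\widetilde\Q}\big[e^{(p/q)O_0};A\big].
\end{equation}
On $A$ we have $O_0\le\delta\max(b,b')(n)+O_n$ for every $n$. This
settles the case $u=0$.

Let $u>0$ and $n:=\lceil1/u\rceil$. Group the edges according to
$kn<|v|\le(k+1)n$. By \eqref{eq:overlap}, cheapness, and \eqref{eq:B},
\[
 \E_{\widetilde\Q}O_{in}\le\delta\sum_{k\ge i}e^{-qk/2}(B+2k+2)
 \le C\delta Be^{-qi/4}\qquad(i\ge1).
\]
Let $I$ be the least $i\ge1$ with $O_{in}\le\delta$. Markov's inequality
gives $\widetilde\Q\{I>i\}\le CBe^{-qi/4}$, and so
$\E_{\widetilde\Q}e^{qI/8}\le CB$. On $A$ we have
$O_0\le\delta(B+2I+1)$. If $\delta\le q^2/(16p)$, then Jensen's inequality
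bounds \eqref{eq:exp} by
\[
 e^{2p\delta B/q}\,(CB)^{16p\delta/q^2}.
\]
Since $B\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Write $b:=b_\nu$, and give the edge $v$ conductance $p^{|v|}/b(|v|)$. The
effective conductance from $\rho$ to infinity is zero. Otherwise the unit
current flow would define a measure on $\partial G$ with
$\sum_nb(n)e_n(\mu)<\infty$; see Lyons and Peres (2016, Chapter 2).

The voltage that equals $1$ at $\rho$ and $0$ from height $N$ on is a
cutoff. Its energy is the effective conductance from $\rho$ to $G_N$. So
for every $\delta\in(0,1)$ there is a cutoff with
\[
 \sum_{v\ne\rho}\frac{p^{|v|}}{b(|v|)}
 \big(\varphi(v^-)-\varphi(v)\big)^2\le\frac{p\delta^2}4 .
\]
By \eqref{eq:cost}, the variable $Y:=\sum_{v\in\TT}g(v)^2/b(|v|)$ has
$\E_\Q Y\le\delta^2$. Since $V_n\le b(n)Y$ for all $n$, Markov's
inequality shows that $\varphi$ is $(b,\delta)$-cheap.

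Let $Z:=\int F(\omega_t)\,\nu(dt)$. Then $\E Z\ge1-\delta$. By
\eqref{eq:subadd}, Lemma \ref{lem:two} applies with
\[
 B(s,t):=b\big(\lceil1/|s-t|\rceil\big),
\]
where $B(t,t):=\sup b$. (This is finite if $\nu$ has an atom, and
otherwise the diagonal is null.)

Let $x\ge1$, and let $n$ be the least integer with $b(n)>x$, if there is
one. Then $n\ge2$, and $B(s,t)>x$ forces $|s-t|<2/n$. Hence
\[
 (\nu\times\nu)\{B>x\}\le4e^{1-b(n)}\le4e^{1-x}.
\]
By the Cauchy--Schwarz inequality and dominated convergence,
\[
 \P\{Z>0\}\ge\frac{(1-\delta)^2}{\iint e^{C\delta B}\,d\nu\,d\nu}
 \longrightarrow1\qquad(\delta\to0).
\]
Thus $\nu(U_\rho)>0$ a.s., and in particular $\P(\Omega_D)=0$.

Now let $v$ be a vertex, and let $J$ be an open interval with rational
endpoints and $\nu(J)>0$. The gauge of $\nu(\,\cdot\mid J)$ is at least a
constant multiple of $b$. By \eqref{eq:subadd}, we also have
$b(n+|v|)\le b(n)+\log(1+|v|)$ for $n\ge1$. So the hypothesis passes to
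the tree $G^v$ and the measure $\nu(\,\cdot\mid J)$, and
$\nu(U_v\cap J)>0$ a.s.

It follows that a.s.\ each of the open sets $U_v$ meets $\supp\nu$ in a
dense subset. By Baire's theorem, so does their intersection $\NN(G)$.
\end{proof}

\section{\bf Proof of Corollary \ref{co:main}}

We pass from hitting statements to dimension in the standard way.

\begin{lemma}\label{lem:codim}
Let $\lambda\ge0$. Suppose that every nonrandom compact
$K\subseteq[0,1]$ with $\dimh K>\lambda$ meets $\NN(G)$ a.s. Then
$\dimh(\NN(G)\cap D)\ge\dimh D-\lambda$ a.s., for every compact
$D\subseteq[0,1]$.
\end{lemma}

\begin{proof}
Let $0<\alpha<\dimh D-\lambda$. Let $\Gamma$ be the limit set of dyadic
fractal percolation on $[0,1]$ with retention probability $2^{-\alpha}$.
Hawkes's theorem (see M\"orters and Peres 2010, Theorem 9.5) states that
$\dimh(D\cap\Gamma)\ge\dimh D-\alpha-\e$ with positive probability, for
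each $\e>0$. Take independent copies $\Gamma_1,\Gamma_2,\ldots$ of
$\Gamma$, independent also of the dynamics. Almost surely some
$D\cap\Gamma_i$ has dimension greater than $\lambda$. So a.s.\
$\NN(G)\cap D$ meets $\bigcup_i\Gamma_i$.

On the other hand, $\Gamma$ meets a dyadic interval $J$ with probability
at most $3|J|^\alpha$. Hence any fixed set of dimension less than $\alpha$
a.s.\ misses $\bigcup_i\Gamma_i$. Condition on the dynamics to conclude
that $\dimh(\NN(G)\cap D)\ge\alpha$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
We have $b_{[0,1]}(n)=1+\log n$. So part (1) follows from Theorem
\ref{th:main}(1) and stationarity.

For part (2), let $K$ be compact with $\dimh K>0$. Frostman's lemma
provides $\nu\in\PP(K)$ and $c>0$ with $b_\nu(n)\ge c(1+\log n)$. Then
$\Capa_{b_\nu}(G)=0$, and $K$ meets $\NN(G)$ a.s.\ by Theorem
\ref{th:main}(2). Apply Lemma \ref{lem:codim} with $\lambda=0$.
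\end{proof}

\section{\bf Proof of Theorem \ref{th:twins}}

Choose an integer $k$ with $\lambda':=kp\lambda>1$. For $i\ge1$ put
\[
 n_i:=2^{(i+k)!},\qquad r_i:=p^{n_i}(1-q^k),\qquad
 M_i:=\Big\lceil\frac{\lambda\log n_i}{r_i}\Big\rceil .
\]
Both trees are built from special vertices that we call \emph{nodes}. The
nodes are numbered $1,2,\ldots$, one generation after another, starting
with the root.

A \emph{broom} is a path of length $n_i$ with $k$ further edges attached
to its far end. In $H$, node $i$ carries $M_i$ brooms. In $G$, node $i$
carries $kM_i$ paths of length $n_i+1$. In both cases there are $kM_i$
tips. These are the \emph{successors} of node $i$, and they are nodes of
the next generation.

Thus $H$ is obtained from $G$ by gluing the paths, in groups of $k$,
along their first $n_i$ edges. The gluing map preserves heights, is at
most $k$-to-one, and is a bijection on nodes and on rays. This proves
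\eqref{eq:twins}.

Call a node \emph{blocked} at time $t$ if no open path joins it to one of
its successors. Distinct nodes are blocked independently. If
$t\in\NN$, then infinitely many nodes are blocked at time $t$.

\subsection*{Upper bounds}
Let $J$ be an interval of length $1/(n_i\log n_i)$. A given broom joins
node $i$ to a successor at the start of $J$ with probability $r_i$. With
probability at least $1-2/\log n_i$, none of its edges is resampled
during $J$. So node $i$ of $H$ is blocked at some time of $J$ with
probability at most
\[
 \exp\big(-M_ir_i(1-2/\log n_i)\big)\le Cn_i^{-\lambda}.
\]
In $G$, the same argument gives the bound $Cn_i^{-\lambda'}$, because
$kM_ip^{n_i+1}\ge\lambda'\log n_i$.

Since $\sum_in_i^{1-\lambda'}\log n_i<\infty$, a.s.\ only finitely many
nodes of $G$ are ever blocked during $[0,1]$. By stationarity,
$\NN(G)=\varnothing$ a.s.

In $H$, divide $[0,1]$ into intervals of length at most
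$1/(n_i\log n_i)$, and keep those in which node $i$ is blocked at some
time. For every $i_0$, the intervals kept for $i\ge i_0$ cover
$\NN(H)\cap[0,1]$. The expected sum of the $\alpha$th powers of their
lengths is at most
$C\sum_{i\ge i_0}(n_i\log n_i)^{1-\alpha}n_i^{-\lambda}$. This tends to
zero as $i_0\to\infty$ when $\alpha>1-\lambda$. Hence
$\dimh\NN(H)\le1-\lambda$ a.s.

\subsection*{The lower bound}
Consider two times at distance $u\in(0,1]$. A given broom of node $i$
joins it to a successor at both times with probability
$r_i'\le r_ie^{-qun_i/2}$. The probability that node $i$ is blocked at
both times, divided by the square of the probability at one time, is
\[
 \Big(\frac{1-2r_i+r_i'}{(1-r_i)^2}\Big)^{M_i}
 \le\exp\big(a_ie^{-qun_i/2}\big),\qquad
 a_i:=\frac{M_ir_i}{(1-r_i)^2}\sim\lambda\log n_i .
\]
Because $\log n_i$ grows factorially, we also have
$a_1+\cdots+a_i\sim\lambda\log n_i$.

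Fix $\e>0$, and split the series $\sum_ia_ie^{-qun_i/2}$ at
$n_i=u^{-1-\e}$. The first part is at most
$(\lambda+\e)(1+\e)\log(1/u)+C$. In the second part
$un_i\ge n_i^{\e/(1+\e)}$, so that part is bounded. Hence for every
$\beta>\lambda$,
\begin{equation}\label{eq:dom}
 \exp\Big(\sum_ia_ie^{-qun_i/2}\Big)\le C_\beta u^{-\beta}.
\end{equation}

Let $K$ be compact with $\dimh K>\lambda$. By Frostman's lemma there are
$\beta>\lambda$ and $\nu\in\PP(K)$ with
$\iint|s-t|^{-\beta}\,d\nu\,d\nu<\infty$. Let $W_j$ be the open set of
times at which all nodes of generation $j$ are blocked. Let $J$ be an
open interval with $\nu(J)>0$, and put
\[
 Z_j:=\frac{\nu(W_j\cap J)}{\E\,\nu(W_j\cap J)} .
\]
For fixed $u>0$, the part of the series in \eqref{eq:dom} that comes from
generation $j$ tends to zero as $j\to\infty$. By independence and
dominated convergence, $\E Z_j^2\to1$. Therefore $\P\{Z_j>0\}\to1$.

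It follows that a.s., for every $l$, the open set $\bigcup_{j\ge l}W_j$
meets $\supp\nu$ in a dense subset. By Baire's theorem, some $t\in K$
lies in infinitely many $W_j$. Every ray passes through a node of each
generation, so $t\in\NN(H)$. Lemma \ref{lem:codim} now gives
$\dimh\NN(H)\ge1-\lambda$ a.s. \qed

\section{\bf On Spherically Symmetric Trees}

In this section we prove Theorem \ref{th:Gauss}. Constants may depend on
$p$ and $G$. For $y\ge1$ and $u\in[0,1]$ define
\[
 \tau(y):=\sum_{n\ge y}\frac1{w_n},\qquad
 \sigma(u):=\sum_{n\ge1}\frac{\min(1,nu)}{w_n},\qquad
 d(u):=\|X_u-X_0\|_2 ,
\]
with $\tau(\infty):=0$. If $M:=|\xi\wedge\eta|$ is sampled under
$\mathfrak m\times\mathfrak m$, then
\[
 d(u)^2=2\,\E\big[p^{-M}\big(1-(p+qe^{-u})^M\big)\big].
\]
So $d$ is continuous and strictly increasing. The expression under the
expectation is comparable to $p^{-M}\min(1,Mu)$, and hence to
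$\sum_{1\le n\le M}p^{-n}\min(1,nu)$. Since $M\ge n$ with probability
$1/|G_n|$, we obtain
\begin{equation}\label{eq:metric}
 d(u)^2\asymp\sigma(u)\ge\tau(1/u).
\end{equation}

\subsection*{Boundedness is sufficient}
Suppose $X$ is bounded on $D$. The majorizing measure theorem (Talagrand
1987; 2014, Theorem 2.4.1) provides increasing partitions
$\mathscr A_0,\mathscr A_1,\ldots$ of $D$ with
$|\mathscr A_j|\le2^{2^j}$ and
\[
 \sup_{t\in D}\sum_{j\ge0}2^{j/2}\,
 d\big(\operatorname{diam}A_j(t)\big)<\infty .
\]
Here $A_j(t)$ is the cell that contains $t$, and the diameter is
Euclidean. Choose $\theta_j\downarrow0$ in $(0,1]$ with
$\sum_j2^{j/2}d(\theta_j)<\infty$. Put
$\Delta_j(t):=\max(\operatorname{diam}A_j(t),\theta_j)$. Then
$\Delta_j(t)\downarrow0$, and by \eqref{eq:metric},
\begin{equation}\label{eq:gamma}
 \sup_{t\in D}\sum_{j\ge0}2^{j/2}\,
 \tau\big(1/\Delta_j(t)\big)^{1/2}<\infty .
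\end{equation}

Enclose each cell $A_j(t)$ in an interval of length $\Delta_j(t)$, and cut
that interval into $4^j$ equal closed pieces. Let $J_j(t)$ be a piece
that contains $t$. Fix $m\ge1$, and define
\[
 m_{-1}(t):=m,\qquad m_j(t):=\max\big(m,\lceil1/\Delta_j(t)\rceil\big).
\]
Call an edge of height in $(m_{j-1}(t),m_j(t)]$ \emph{$t$-good} if it is
open throughout $J_j(t)$. Let $W_j(t)$ be the number of vertices of height
$m_j(t)$ that are joined to $G_m$ by $t$-good edges, divided by
$w_{m_j(t)}$. Thus $W_{-1}=p^{-m}$. The variables
$W_0(t),\ldots,W_j(t)$ depend on $t$ only through $A_j(t)$ and
$J_0(t),\ldots,J_j(t)$. These data take at most $\exp(C2^j)$ values.

Fix $t$, write $n:=m_{j-1}(t)$, and condition on the evolution of the
edges of height at most $n$. Then $W_j$ is a sum of $W_{j-1}w_n$
independent, identically distributed, nonnegative variables $Y$. Since
$(m_j-n)|J_j|\le2\cdot4^{-j}$, we have
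\[
 \E Y=\frac\chi{w_n}\quad\text{for some }\chi\in[e^{-2\cdot4^{-j}},1].
\]
To bound $\E Y^2$, require the edges to be open at time $t$ only, and sum
over the height $l$ of a common ancestor of two vertices. This gives
\[
 \E Y^2\le\sum_{n\le l\le m_j}\frac1{w_nw_l}\le\frac{\tau(n)}{w_n}.
\]

A sum of independent nonnegative variables $Y_i$ falls below its mean by
$x$ with probability at most $\exp(-x^2/(2\sum\E Y_i^2))$. This follows
from the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$. We take
$x=z\sqrt{\chi W_{j-1}}$ and obtain
\[
 \P\Big\{\sqrt{W_j}<e^{-4^{-j}}\sqrt{W_{j-1}}-z\Big\}
 \le\exp\Big(-\frac{z^2}{2e^2\tau(n)}\Big).
\]
Now let $z=z_j(t):=K2^{j/2}\tau(m_{j-1}(t))^{1/2}$. If $K$ is large,
independently of $m$, then a union bound shows that with probability at
least $1/2$ none of these events occurs, for any $j$ and $t$. In that
case
\[
 \sqrt{W_j(t)}\ge e^{-4/3}p^{-m/2}-\sum_{i\ge0}z_i(t)
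 \qquad\text{for all $j$ and $t$}.
\]
By \eqref{eq:gamma}, the sum is bounded uniformly in $t$ and $m$. So for
large $m$ all the $W_j(t)$ are positive, and $G_m$ is joined to infinity
at every time of $D$. Keeping the first $m$ levels open throughout
$[0,1]$, we conclude that $\P(\Omega_D)>0$.

\subsection*{Boundedness is necessary}
Suppose $\alpha:=\P(\Omega_D)>0$. From now on constants may also depend on
$\alpha$. It suffices to bound $\E\max_{D'}X$ uniformly over finite sets
$D'\subseteq D$.

Let $T$ be a point of $D'$ at which $X$ is maximal. Let $t:[0,1]\to D'$ be
the quantile function of $T$. After enlarging the probability space, we
may write $T=t(x)$ with $x$ uniform on $[0,1]$. Put $\e_j:=2^{-2^j}$ and
\[
 \ell_j(x):=\min\big\{t(x+\e_j)-t(x),\ t(x)-t(x-\e_j)\big\},
\]
omitting a term if its argument lies outside $[0,1]$. Then $\ell_j(x)$ is
nonincreasing in $j$, and for a.e.\ $x$ it is eventually zero. Moreover,
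\begin{equation}\label{eq:sep}
 |x-x'|\ge\e_j\quad\Longrightarrow\quad|t(x)-t(x')|\ge\ell_j(x).
\end{equation}
Define
\[
 n_j(x):=\frac{2^j}{\ell_j(x)}\in[1,\infty],\qquad
 \Phi(x):=\sum_{j\ge0}2^{j/2}\,\tau(n_j(x))^{1/2}.
\]
The theorem follows from the next two lemmas. Their constants do not
depend on $D'$.

\begin{lemma}\label{lem:Phi}
We have $\int_0^1\Phi(x)\,dx\le C$.
\end{lemma}

\begin{proof}
Fix a large $y$, and let $S:=\{\Phi>y\}$. For $x\in S$ define the gauge
\[
 b_x(n):=\max\big(\{2^j:\ n_j(x)\le n\}\cup\{1\}\big).
\]
Let $E_j$ be the sum of $1/w_n$ over the block $n_j(x)\le n<n_{j+1}(x)$.
Since $\tau(n_j)^{1/2}\le\sum_{i\ge j}E_i^{1/2}$, we have
$\sum_j2^{j/2}E_j^{1/2}\ge\Phi(x)/4>y/4$.

Put $h_n:=(4/y)\,2^{j/2}E_j^{-1/2}/w_n$ for $n$ in the $j$th block, and
$h_n:=0$ for $n<n_0(x)$. Then $\sum_nh_n>1$, so
\[
 \varphi_x(v):=\Big(1-\sum_{n\le|v|}h_n\Big)_+
\]
is a cutoff. By \eqref{eq:cost}, it satisfies
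\[
 \E_\Q V_n\le\frac4p\sum_{l\le n}w_lh_l^2\le\delta^2b_x(n),
 \qquad\delta:=\frac{\sqrt{128/p}}y .
\]
The number of tested edges of height $n$, divided by its $\Q$-mean, is a
nonnegative $\Q$-martingale for as long as that mean is positive. By
Doob's inequality it stays below $1/\delta$ with probability at least
$1-\delta$. The function $g$ depends only on the height, so on that event
$V_n\le\delta^{-1}\E_\Q V_n$ for all $n$. Thus $\varphi_x$ is
$(b_x,\delta)$-cheap. Let $F_x$ be the associated function.

For distinct $x,x'\in S$, let $i$ be the least index with
$\e_i\le|x-x'|$. Put $B(x,x'):=2^i$ and $u:=|t(x)-t(x')|$. By
\eqref{eq:sep}, $\ell_j(x)\le u$ for $j\ge i$. If $u=0$, this gives
$b_x\le B$. If $u>0$ and $j\ge i$, then
$n_j(x)\le k\lceil1/u\rceil\le2k/u$ implies $2^j\le2k$. The same holds for
$x'$, so Lemma \ref{lem:two} applies with this $B$. Also
$2^{B/2}\le\max(2,1/|x-x'|)$, and hence
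$\iint2^{B/4}\,dx\,dx'\le C$.

Suppose the Lebesgue measure $|S|$ is positive, and let
$Z:=\int_SF_x(\omega_{t(x)})\,dx$. If $Z>0$ then $\Omega_D$ fails. By the
Cauchy--Schwarz and Jensen inequalities, for large $y$,
\[
 1-\alpha\ge\frac{(\E Z)^2}{\E Z^2}
 \ge\frac{(1-\delta)^2}{|S|^{-2}\iint_{S^2}e^{C\delta B}\,dx\,dx'}
 \ge(1-\delta)^2\Big(\frac{|S|^2}C\Big)^{C'\delta}.
\]
Once $y$ is so large that $1-\alpha\le(1-\delta)^2(1-\alpha/2)$, this
yields $|S|\le Ce^{-cy}$. Integrate over $y$.
\end{proof}

\begin{lemma}
We have $\E X_T\le C+C\int_0^1\Phi(x)\,dx$.
\end{lemma}

\begin{proof}
Let $T_j:=\{t(i\e_j):0\le i\le1/\e_j\}$, so that $|T_j|\le2/\e_j$. Each of
the intervals $[x-\e_j,x]$ and $[x,x+\e_j]$ contains a multiple of $\e_j$.
So some point $s_j\in T_j$ lies within $\ell_j(x)$ of $T$, and a.s.\
$s_j=T$ for large $j$.

Let $\xi_j$ be the maximum, over distinct $s\in T_j$ and
$s'\in T_{j+1}$, of
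\[
 \Big(\frac{X_{s'}-X_s}{d(|s-s'|)}-4\cdot2^{j/2}\Big)_+ .
\]
The Gaussian tail bound gives
$\E\xi_j\le4\cdot2^{3\cdot2^j}e^{-8\cdot2^j}$, which is summable. We have
$X_{s_{j+1}}-X_{s_j}\le2d(\ell_j)(4\cdot2^{j/2}+\xi_j)$. Summing over $j$
and using \eqref{eq:metric}, we get
\begin{equation}\label{eq:chaining}
 \E X_T\le C+C\sum_{j\ge0}2^{j/2}\,\E\big[\sigma(\ell_j)^{1/2}\big].
\end{equation}

We claim that for all $j\ge0$ and $n\ge1$,
\begin{equation}\label{eq:near}
 \E\big[\min(1,n\ell_{j+2});\ n<n_j\big]\le C2^j\e_j .
\end{equation}
On the set where $\ell_{j+2}\le\e_j\ell_j$, the integrand is at most
$2^j\e_j$. The remaining $x$ lie in the sets
\[
 S_a:=\{a\le\ell_j<2a,\ \ \ell_{j+2}>\e_ja\},
\]
where $a$ ranges over the integer powers of two below $2^j/n$.

For $x\in S_a$, the point $t(x)$ lies within $2a$ of $T_j$. That
neighborhood is covered by at most $8/\e_j^2$ intervals of length $\e_ja$.
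By \eqref{eq:sep}, the points $x\in S_a$ that are mapped into any one of
these intervals form a set of diameter at most $\e_{j+2}=\e_j^4$. Hence
$|S_a|\le8\e_j^2$. The sets $S_a$ therefore contribute at most
\[
 8\e_j^2\sum_{a<2^j/n}\min(1,2na)\le8\e_j^2(j+4),
\]
and \eqref{eq:near} follows.

Finally,
\[
 \sigma(\ell_{j+2})\le\tau(n_j)+\sum_{n<n_j}\frac{\min(1,n\ell_{j+2})}{w_n}.
\]
Since $\sum_n1/w_n<\infty$, \eqref{eq:near} and Jensen's inequality give
\[
 \E\big[\sigma(\ell_{j+2})^{1/2}\big]
 \le\E\big[\tau(n_j)^{1/2}\big]+C(2^j\e_j)^{1/2}.
\]
Insert this in \eqref{eq:chaining}, and note that
$\sum_j2^j\e_j^{1/2}<\infty$.
\end{proof}

\end{document}
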